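\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\st}{st}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hM}{\widehat{M}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Fact}[Th]{Fact}

\title{linearity and field structure in dp-minimal ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that an $\aleph_1$-saturated dp-minimal expansion of a divisible ordered abelian group is locally linear or interprets the real field in its Shelah expansion.
This carries the dichotomy known for o-minimal groups and for archimedean dp-minimal groups over to arbitrary divisible groups, and in particular to all weakly o-minimal groups.
The field comes from a version of Taylor's formula which makes sense without multiplication: near a generic point the $n$th differences of a definable function either vanish or, after normalization, converge to the product of the increments.
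\end{abstract}
\maketitle

A basic principle of o-minimality is that non-linear behavior is always explained by a field.
By the theorems of Loveys and Peterzil~\cite{LP} and of Peterzil and Starchenko~\cite{PS}, a saturated o-minimal expansion of an ordered group in which some definable function is not piecewise affine defines a real closed field on an interval.
It is natural to ask whether this principle survives under weaker tameness assumptions such as weak o-minimality or dp-minimality.
The topological theory is available in this generality: Simon and Walsberg~\cite{SW}, following Goodrick~\cite{Goodrick} and Simon~\cite{Simon}, showed that dp-minimal expansions of divisible ordered abelian groups have a good dimension theory and generic continuity.
Castle and Hasson~\cite{CH} isolated a notion of linearity for tame topological structures and described the linear ones.
On the non-linear side Walsberg~\cite{Walsberg} proved a dichotomy between linearity and field structure for dp-minimal expansions of \emph{archimedean} groups, where one can pass to an o-minimal structure on the real line.
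No such reduction is available when there are definable convex subgroups.
To our knowledge the question was open in that case, even for weakly o-minimal groups.

We answer it for all dp-minimal expansions of divisible ordered abelian groups.
This includes all ordered groups with weakly o-minimal theory, since these are divisible and abelian~\cite{MMS} and dp-minimal~\cite{DGL}.
Let $M$ be such a structure, and suppose that it is $\aleph_1$-saturated.
We prove the following.

\begin{enumerate}
\item At a generic point and at every small enough scale, the $n$th differences of a definable function either vanish or are approximately proportional to the product of the increments (Theorem~\ref{th:taylor}).

\item Either every definable function is locally affine almost everywhere, or an expansion of $M$ by two convex subgroups interprets the field of real numbers (Theorem~\ref{th:dichotomy}).

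\item If some definable function is not locally affine almost everywhere, then the incidence graph of points and lines in the rational plane is an induced subgraph of a graph definable in $M$ itself (Corollary~\ref{cor:incidence}).
\end{enumerate}
Convex sets are externally definable, so the field in (2) is interpretable in the Shelah expansion of $M$.
We prove (1) for continuous functions with values in the Cauchy completion of $M$, so it also applies to curves which are visible only as boundaries of definable sets.
For weakly o-minimal \emph{fields}, Johnson~\cite{Johnson} found a definable function which is nowhere differentiable, and Acosta, Halevi, Hasson, Johnson and Peterzil~\cite{AHHJP} showed that derivatives exist generically in the Cauchy completion.
Statement (1) does not assert that derivatives exist, and its proof does not use these results.

The difficulty in (1) is that a function may degenerate at a given scale.
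For instance, if $\omega$ is an infinite element of a real exponential field then at any scale much larger than $1/\omega$ each increment of $\exp(\omega x)$ is negligible compared to the next.
We have to show that this cannot go on at arbitrarily small scales.
The idea for this comes from the proof of the frontier inequality in~\cite[Proposition 4.3]{SW}.
There the scale at which a point approaches a set is treated as a coordinate, and it supplies an extra row in an ict-pattern.
Saturation is used to find scales which work for many points at once.
In our pattern one row is the scale of a difference and the other is its size.
The preliminary Lemmas~\ref{lem:grid}--\ref{lem:cosets} adapt arguments with germs and translates from~\cite{Simon} and~\cite{JSW}.

We do not treat structures without a group operation, and we do not claim that a field is interpretable in $M$ itself.
Nor do we claim that the alternatives in (2) exclude each other, as the first says nothing about quotients of $M$ by convex subgroups.

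\section{Conventions and Assumptions}
Throughout $M$ is an $\aleph_1$-saturated expansion of a non-trivial divisible ordered abelian group, and parameters are allowed in definitions.
We assume that $M$ is \textbf{dp-minimal}: given two mutually indiscernible sequences and a single element $x$, in any elementary extension, one of the sequences is indiscernible over $x$.
See~\cite[Chapter 4]{Simon:book}.
Dp-minimality passes to reducts.

We give $M$ the order topology.
A property holds \textbf{almost everywhere} on a definable set $X$ if it holds off a definable subset of dimension less than $\dim X$, with dimension as in~\cite{SW}.
The following facts are only used in Section~\ref{sec:dichotomy}.
The first is from~\cite{Simon}.
The others are Proposition 3.7, Lemma 3.5, Lemma 2.6, Corollary 4.4 and Proposition 4.6 of~\cite{SW}.

\begin{Fact}\label{fact:sw}
Let $U \subseteq M^k$ be definable and open, and let $X \subseteq M^k$ be definable of dimension $d$.
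\begin{enumerate}
\item An infinite definable subset of $M$ contains an interval.
\item A definable function $U \to M$ is continuous on a dense open subset of $U$.
\item If the union of a directed definable family of subsets of $M^k$ has interior then so does some member of the family.
\item A dense definable subset of $U$ has dense interior and contains almost every point of $U$.
\item If $B \subseteq X$ is definable of dimension $d$ then almost every point of $B$ lies in the relative interior of $B$ in $X$.
\item Almost every point of $X$ has a neighborhood in $X$ which some coordinate projection maps homeomorphically onto an open subset of $M^d$.
\end{enumerate}
\end{Fact}

Let $\hM$ be the Cauchy completion of $M$.
It is a divisible ordered abelian group in which $M$ is dense.
A function $f$ with values in $\hM$ is \textbf{definable} if $\{(x,y) : y \in M,\ y < f(x)\}$ is definable.
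By density, inequalities between $\QQ$-linear combinations of values of $f$ and elements of $M$ are then definable conditions.
The same formula defines a function into the Cauchy completion in every elementary extension.

Given $u,w \in \hM$ with $w > 0$ we let
$$\st(u/w) = \sup\{ q \in \QQ : qw < u \} \in [-\infty,\infty],$$
and we put $\st(u/(-w)) = -\st(u/w)$.
We write $u \prec w$ if $\st(u/w) = 0$, $u \preceq w$ if $\st(u/w)$ is finite, and $u \sim w$ if $\st(u/w) = 1$.
Every non-zero $w \in \hM$ satisfies $w \sim e$ for some $e \in M$.
For non-zero $h \in \hM$ we let
$$O_h = \{ x \in M : x \preceq h \} \quad \text{and} \quad \mm_h = \{ x \in M : x \prec h \}.$$
These are convex subgroups of $M$.
By saturation $x \mapsto \st(x/h)$ induces an isomorphism of groups $O_h/\mm_h \to \RR$.

We write $\Delta_s f(x) = f(x+s) - f(x)$.
An \textbf{$n$th difference} of $f$ is an expression
$$\Delta_{\bar s} f(x) = \Delta_{s_1} \cdots \Delta_{s_n} f(x).$$
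The $s_i$ are its \textbf{steps}, and its \textbf{span} is the smallest closed interval containing the points at which $f$ is evaluated.
As $\Delta_{-s} f(x) = -\Delta_s f(x-s)$, every difference is up to sign a difference with the same span and non-negative steps.
We say that $f$ has \textbf{degree less than $n$} on an interval if all $n$th differences with span in that interval vanish.
A function on a box in $M^k$ is \textbf{affine} if $\Delta_s \Delta_t f(x) = 0$ whenever the four points involved lie in the box.
In one variable this means that $f$ has degree less than $2$.
For positive integers $m_1,\ldots,m_n$ we have
\begin{equation}\label{eq:sum}
\Delta_{m_1 h} \cdots \Delta_{m_n h} f(x) = \sum_{0 \leq j_i < m_i} \Delta_h^n f\big(x + (j_1 + \cdots + j_n) h\big).
\end{equation}
Finally, a set $Z$ \textbf{splits} a set $C$ if $C$ meets both $Z$ and its complement.

\section{Definable Sets and Convex Subgroups}
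In this section we show that a definable subset of $M$ is nearly invariant under every convex subgroup.
Dp-minimality enters Sections~2--4 only through the first lemma.

\begin{Lem}\label{lem:grid}
For every definable family $(Z_b)$ of subsets of $M$ there is an $N$ with the following property.
There do not exist pairwise disjoint closed intervals $J_1,\ldots,J_N$ and parameters $b_1,\ldots,b_N$ such that for each $i$ the sets $Z_{b_1} \cap J_i, \ldots, Z_{b_N} \cap J_i$ are pairwise distinct.
\end{Lem}

\begin{proof}
Otherwise compactness and Ramsey's theorem give, in an elementary extension, mutually indiscernible sequences $(J_i)_{i < \omega}$ and $(b_j)_{j < \omega}$ such that the $J_i$ are pairwise disjoint and $Z_{b_0} \cap J_0 \neq Z_{b_1} \cap J_0$.
Let $x \in J_0$ lie in exactly one of $Z_{b_0}, Z_{b_1}$.
Then neither sequence is indiscernible over $x$.
\end{proof}

Two subsets of $M$ have the same \textbf{germ} if they agree on $(0,\delta)$ for some $\delta > 0$.

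\begin{Cor}\label{cor:germs}
The members of a definable family of subsets of $M$ have only finitely many germs.
\end{Cor}

\begin{proof}
Given $N$ members with distinct germs, choose closed intervals $J_1 > \cdots > J_N$ of positive elements one after the other, each containing a point of the symmetric difference of every two of these members.
Now apply Lemma~\ref{lem:grid}.
\end{proof}

\begin{Lem}\label{lem:cosets}
Let $Z \subseteq M$ be definable and let $V$ be any convex subgroup of $M$.
Then $Z$ splits only finitely many cosets of $V$.
\end{Lem}

\begin{proof}
Let $N$ be given by Lemma~\ref{lem:grid} for the family of translates of $Z$, and suppose that $Z$ splits distinct cosets $C_1,\ldots,C_N$.
Let
$$H_i = \{ u \in V : (Z + u) \cap C_i = Z \cap C_i \}.$$
This is a subgroup of $V$, and it is proper because $V$ acts transitively on $C_i$.
As $V$ is divisible, $H_i$ has infinite index in $V$.
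By Neumann's lemma~\cite{Neumann} a group is not covered by finitely many cosets of subgroups of infinite index.
We can therefore choose $u_1,\ldots,u_N \in V$ which are pairwise incongruent modulo each $H_i$.
For each $i$ the sets $(Z + u_j) \cap C_i$ are pairwise distinct, and this is witnessed inside a closed interval $J_i \subseteq C_i$.
This contradicts the choice of $N$.
\end{proof}

\begin{Cor}\label{cor:interval}
Let $Z \subseteq M$ be definable, let $h > 0$, and suppose that $x + qh \in Z$ for all rational $q$ in an open real interval $R$.
Then $Z$ contains $x + qh + \mm_h$ for some rational $q \in R$.
It also contains $[x + q'h, x + q''h]$ for some rationals $q' < q''$ in $R$.
\end{Cor}

\begin{proof}
The first claim is Lemma~\ref{lem:cosets} with $V = \mm_h$.
The second follows from the first by saturation.
\end{proof}

The next lemma lets us pass from rational steps to arbitrary steps.
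A \textbf{window} of scale $h > 0$ is a set of the form
$$W = \{ x \in x_0 + O_h : \st((x - x_0)/h) < r \}, \quad \text{where } r \in \RR \cup \{\infty\}.$$
A difference is \textbf{$h$-rational} if its steps are positive rational multiples of $h$.

\begin{Lem}\label{lem:propagate}
Let $W$ be a window of scale $h$ and let $f$ be a definable $\hM$-valued function whose domain contains $W$.
Let $\epsilon \in \hM$ be non-zero and let $c \in \RR$.
Suppose that
$$\st\big(\Delta_{\bar s} f(x)/\epsilon\big) = c \prod_{i = 1}^n \st(s_i/h)$$
for every $h$-rational $n$th difference with span in $W$.
Then the same equation holds for every $n$th difference with span in $W$.
\end{Lem}

\begin{proof}
We may assume that $\epsilon \in M$.
First let $n = 1$.
Fix $x,y \in W$ and a rational $\eta > 0$.
The definable set
$$Z = \{ z : |f(z) - f(y)| \leq \eta |\epsilon| \}$$
contains $y - qh$ for all rational $q$ with $0 < q < \eta/(|c| + 1)$.
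By Corollary~\ref{cor:interval} it contains $[y - q''h, y - q'h]$ for some $q' < q''$ in this range.
Choose a rational $q$, of either sign, such that $x + qh$ lies in this interval.
By assumption $\st((f(x + qh) - f(x))/\epsilon) = cq$, and $q$ is within $q''$ of $\st((y - x)/h)$.
Hence $\st((f(y) - f(x))/\epsilon)$ is within $2\eta$ of $c \st((y-x)/h)$.
This proves the case $n = 1$.

In general it suffices to consider non-negative steps, and we free them one at a time.
Suppose that the equation holds whenever $s_i,\ldots,s_n$ are positive rational multiples of $h$.
Fix non-negative $s_1,\ldots,s_{i-1} \in O_h$ and positive rational multiples $s_{i+1},\ldots,s_n$ of $h$.
Apply the case $n = 1$ to the function $(\prod_{l \neq i} \Delta_{s_l}) f$, the window $W - \sum_{l \neq i} s_l$ and the constant $c \prod_{l \neq i} \st(s_l/h)$.
This gives the equation for arbitrary non-negative $s_i$.
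\end{proof}

\section{Differences at a Generic Point}
This section and the next are devoted to the following theorem.

\begin{Th}\label{th:taylor}
Let $I \subseteq M$ be an open interval, let $f : I \to \hM$ be continuous and definable, and let $n \geq 1$.
For all but countably many $a \in I$ one of the following holds:
\begin{enumerate}
\item $f$ has degree less than $n$ on a neighborhood of $a$;
\item for all sufficiently small $h > 0$ we have $\Delta_h^n f(a) \neq 0$ and
\begin{equation}\label{eq:taylor}
\st\left( \frac{\Delta_{s_1} \cdots \Delta_{s_n} f(x)}{\Delta_h^n f(a)} \right) = \prod_{i = 1}^n \st(s_i/h)
\end{equation}
for all $x \in a + O_h$ and $s_1,\ldots,s_n \in O_h$.
\end{enumerate}
\end{Th}

We first reduce this to a statement about infinitesimals.
After passing to a reduct we suppose that the language is countable, and we let $M_0 \preccurlyeq M$ be a countable model over which $f$ is definable.
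The exceptional set will be $I \cap M_0$.
Fix a non-algebraic type $p \in S_1(M_0)$ concentrating on $I$ whose realizations do not satisfy (1).

The conclusion of (2), for a given $h$, is expressed by a countable set $\Theta(a,h)$ of formulas over $M_0$.
Indeed, apart from $a + O_h \subseteq I$ and $\Delta_h^n f(a) \neq 0$, it asserts the following for all $m$ and all rationals $q_i < q_i'$ and $r < r'$ such that multiplication maps $\prod_i [q_i,q_i']$ into $(r,r')$.
If $|x - a| \leq mh$ and $q_i h \leq s_i \leq q_i' h$ for each $i$, then $\Delta_{\bar s} f(x)$ lies between $r \Delta_h^n f(a)$ and $r' \Delta_h^n f(a)$.
By $\aleph_1$-saturation it is enough to show that for each $\theta \in \Theta$ the type $p$ says that $\theta(x,h)$ holds for all sufficiently small $h > 0$.

We may therefore replace $M$ by a highly saturated elementary extension.
Let $M_1 \succcurlyeq M_0$ be a small $\aleph_1$-saturated elementary submodel and let
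$$P = p(M_1), \qquad \mu = \{ x \in M : |x| < \delta \text{ for all positive } \delta \in M_1 \}.$$
Then $P$ is uncountable, $\mu$ is a convex subgroup, and the cosets $a + \mu$ for $a \in P$ are distinct and contained in $I$.
By compactness it suffices to prove $\Theta(a,h)$ for $a \in P$ and all positive $h \in \mu$.

\smallskip
\noindent \textit{We keep this notation until the end of Section~\ref{sec:steep}.}

\begin{Lem}\label{lem:types}
Let $e \in \mu$ be positive.
\begin{enumerate}
\item All elements of $P$ have the same type over $M_0 e$.
\item If $a \in P$ then all elements of $a + O_e$ have the same type over $M_0 e$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\phi(x,y)$ be a formula over $M_0$.
Declare $x$ and $x'$ to be equivalent if $\phi(x,M)$ and $\phi(x',M)$ have the same germ.
By Corollary~\ref{cor:germs} this $M_0$-definable equivalence relation has finitely many classes, so each class is $M_0$-definable.
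Hence any $a,a' \in P$ are equivalent.
As $a,a' \in M_1$ the two sets agree on $(0,\delta)$ for some positive $\delta \in M_1$, so they agree at $e$.
This proves (1).

Suppose that an $M_0 e$-definable set $Z$ splits $[a - me, a + me]$ for some $m$.
By (1) it splits $[a' - me, a' + me]$, and hence $a' + \mu$, for every $a' \in P$.
This contradicts Lemma~\ref{lem:cosets}.
\end{proof}

Fix $a \in P$ and write $\Phi(x,h) = \Delta_h^n f(x)$.

\begin{Lem}\label{lem:rho}
Let $h \in \mu$ be positive.
Then $\Phi(x,h)$ is non-zero and of constant sign for $x \in a + O_h$, and
$$\rho(h) = \st\big(\Phi(x + h,h)/\Phi(x,h)\big) \in [0,\infty]$$
does not depend on $x \in a + O_h$.
Moreover $\rho(qh) = \rho(h)^q$ for all positive $q \in \QQ$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:types} the sign of $\Phi(x,h/m)$ is constant on $a + O_h$ for each $m$.
Equation~\eqref{eq:sum} then shows that all $h$-rational $n$th differences with span in $a + O_h$ have the same sign.
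Suppose that they all vanish.
Applying Lemma~\ref{lem:propagate} with $c = 0$ and arbitrary $\epsilon$, we see that $f$ has degree less than $n$ on $[a - h, a + h]$.
This contradicts the choice of $p$.

Lemma~\ref{lem:types} also shows that $\rho(h)$ does not depend on $x$.
Expand $\Phi(x + mh, mh)$ and $\Phi(x,mh)$ using~\eqref{eq:sum}.
All terms have the same sign, and the ratio of corresponding terms has standard part $\rho(h)^m$.
Thus $\rho(mh) = \rho(h)^m$, and the last claim follows.
\end{proof}

\begin{Lem}\label{lem:flat}
If $\rho(h) = 1$ then $\Theta(a,h)$ holds.
\end{Lem}

\begin{proof}
We have $\rho(h/m) = 1$ for all $m$, so $\Phi(x + jh/m, h/m) \sim \Phi(x,h/m)$ for all $x \in a + O_h$ and all integers $j$.
By~\eqref{eq:sum} it follows that $\Phi(x,h) \sim m^n \Phi(x,h/m)$, and then that
$$\Phi(x + qh,h) \sim \Phi(x,h) \quad \text{and} \quad \Delta_{q_1 h} \cdots \Delta_{q_n h} f(x) \sim q_1 \cdots q_n \Phi(x,h)$$
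for all rational $q$ and positive rational $q_1,\ldots,q_n$.

Let $\epsilon = \Phi(a,h)$ and let $\eta > 0$ be rational.
The set of $x$ with $|\Phi(x,h) - \epsilon| \leq \eta |\epsilon|$ contains $a + \QQ h$, so by Corollary~\ref{cor:interval} it contains an interval $[a + q'h, a + q''h]$.
Every $x \in a + O_h$ can be moved into this interval by adding a rational multiple of $h$.
As $\eta$ was arbitrary, $\Phi(x,h) \sim \epsilon$ for all $x \in a + O_h$.
So~\eqref{eq:taylor} holds for $h$-rational differences, and Lemma~\ref{lem:propagate} gives it in general.
\end{proof}

It remains to rule out $\rho(h) \neq 1$.
For this it is convenient to index differences by the right endpoint of their span, so we write
$$\Psi(b,h) = \Phi(b - nh,h).$$
We say that a pair $(x,h)$ is \textbf{steep} if $h > 0$, $x + O_h \subseteq I$, and the following hold for every $b \in x + \QQ h$:
\begin{enumerate}[(S1)]
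\item $\Psi(b,h) \neq 0$, and $\Psi(b,qh) \sim \Psi(b,h)$ for all positive $q \in \QQ$;
\item if the span of $\Delta_{\bar s} f(y)$ lies in $[b - mh, b - h/m]$ for some $m$, where $\bar s = (s_1,\ldots,s_n)$, then $\Delta_{\bar s} f(y) \prec \Psi(b,h)$.
\end{enumerate}
Steepness is expressed by countably many formulas over $M_0$.
If $(x,h)$ is steep then so is $(x,qh)$ for every positive $q \in \QQ$.
By (S2) we also have $\Psi(x + qh,h) \prec \Psi(x + q'h,h)$ for all rationals $q < q'$.

\begin{Lem}\label{lem:steep}
If $\rho(h) > 1$ for some positive $h \in \mu$ then $(a,h)$ is steep for some $h \in \mu$.
\end{Lem}

\begin{proof}
As $\rho(mh) = \rho(h)^m$ tends to infinity, saturation gives a positive element of $\mu$ at which $\rho$ is infinite.
So we may suppose that $\rho(h) = \infty$, and then $\rho(qh) = \infty$ for all positive $q \in \QQ$.

Let $b \in a + O_h$, and consider an $n$th difference whose span has right endpoint $b$ and whose steps are positive integer multiples of $h/m$.
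In its expansion~\eqref{eq:sum} with step $h/m$ the term $\Psi(b,h/m)$ occurs exactly once, and all other terms are negligible compared to it.
The difference is therefore $\sim \Psi(b,h/m)$.
This applies in particular to $\Psi(b,h)$.
So every $h$-rational $n$th difference with right endpoint $b$ is $\sim \Psi(b,h)$, which gives (S1).
It follows that for positive $q \in \QQ$ we have
$$\Psi(b - qh,h) \sim \Psi(b - qh,qh) \prec \Psi(b,qh) \sim \Psi(b,h).$$

Let $W$ be the window $\{ y \in b + O_h : \st((y - b)/h) < 0 \}$ and let $y \in W$.
The set of $z$ with $|\Psi(z,h)| \leq |\Psi(b,h)|$ contains $b - qh$ for all positive $q \in \QQ$.
By Corollary~\ref{cor:interval} it contains an interval $[b - q''h, b - q'h]$ with $0 < q' < q'' < \st((b - y)/h)$.
Choose a positive $q \in \QQ$ such that $y + qh$ lies in this interval.
Then
$$\Psi(y,h) \prec \Psi(y + qh,h) \preceq \Psi(b,h).$$
Hence every $h$-rational $n$th difference with span in $W$ is $\prec \Psi(b,h)$.
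Lemma~\ref{lem:propagate} with $c = 0$ now gives (S2).
\end{proof}

\section{Steep Pairs}\label{sec:steep}
We now show that the conclusion of Lemma~\ref{lem:steep} is impossible.
Let $(x,h)$ be steep.
We say that it has \textbf{level} $e \in M$ if $|\Psi(x + h,h)| \sim e$, and we define its \textbf{jump} to be $|\Psi(x + 2h,h)|$.
If $(x,h)$ has level $e$ and jump $j$ then $e \prec j$.
If $x \in P + \mu$ and $h \in \mu$ then the levels of $(x,h)$ lie in $\mu$, as $f$ is continuous.
The converse also holds.

\begin{Lem}\label{lem:small}
If $x \in P + \mu$ and $(x,h)$ is steep with a level in $\mu$ then $h \in \mu$.
\end{Lem}

\begin{proof}
Let $x \in a' + \mu$ with $a' \in P$, and suppose that $h \notin \mu$.
Then $[x - h, x + h/2]$ contains $J = [a' - \delta, a' + \delta]$ for some positive $\delta \in M_1$.
By (S2) with $b = x + h$, every $n$th difference with span in $J$ is smaller in absolute value than every positive element of $M_1$.
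As $J$ is $M_1$-definable and $M_1$ is an elementary submodel, all of these differences vanish.
This contradicts the choice of $p$.
\end{proof}

The next lemma provides many levels which are available at every point of a coset of $\mu$, and which are close enough together that one jump passes all of them.

\begin{Lem}\label{lem:levels}
Suppose that $(a,h)$ is steep for some $h \in \mu$, and let $N \geq 2$.
There are positive $e_1 \prec \cdots \prec e_N$ in $\mu$ and a coset $C$ of $\mu$ meeting $P$ such that for every $x \in C$:
\begin{enumerate}
\item for each $i$ there is a steep pair $(x,h')$ of level $e_i$;
\item there is a steep pair $(x,h')$ of level $e_1$ whose jump is at least $e_N$.
\end{enumerate}
\end{Lem}

\begin{proof}
By saturation, the existence of a steep pair $(x,h')$ of level $e$ is expressed by countably many formulas in $(x,e)$ over $M_0$.
So by Lemma~\ref{lem:types}, if $e \in \mu$ and this holds for one $x \in P$ then it holds for all $x \in P$.
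Let $\Lambda$ be the set of such $e \in \mu$.
It is type-definable over $M_1$.

Let $e_1$ be a level of $(a,h)$, so $e_1 \in \Lambda$.
For each $x \in P$ fix a steep pair $(x,h_x)$ of level $e_1$, and let $j_x$ be its jump.
By Lemma~\ref{lem:small} we have $h_x \in \mu$.
Take rationals $1 < q_2 < \cdots < q_N < 2$.
The pairs $(x,q_i h_x)$ are steep, and by (S1) their levels are $\sim |\Psi(x + q_i h_x, h_x)|$.
So for each $x \in P$ there are $e_2,\ldots,e_N \in \Lambda$ with
$$e_1 \prec e_2 \prec \cdots \prec e_N \leq j_x.$$
Any finitely many $j_x$ have a minimum.
By saturation we can therefore choose $e_2,\ldots,e_N$ so that this holds for all $x \in P$ at once.

The set of $x$ satisfying (1) and (2) now contains $P$, and it is an intersection of countably many definable sets.
By Lemma~\ref{lem:cosets} these sets split only countably many cosets of $\mu$.
As $P$ meets uncountably many cosets, one of them is as required.
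\end{proof}

\begin{Prop}\label{prp:nosteep}
There is no $h \in \mu$ such that $(a,h)$ is steep.
\end{Prop}

\begin{proof}
Suppose otherwise.
Let $N \geq 2$ be given by Lemma~\ref{lem:grid} for the family
$$Z_{z,e} = \{ s > 0 : [z - (n+1)s, z] \subseteq I \text{ and } |\Psi(z - s,s)| \leq e \},$$
and let $e_1,\ldots,e_N$ and $C$ be given by Lemma~\ref{lem:levels}.
Let $l_1,\ldots,l_{N^2}$ be the sequence $e_N, e_{N-1}, \ldots, e_1$ repeated $N$ times.
We will find a point $z$ such that $s \mapsto |\Psi(z - s,s)|$ takes values close to $l_1, l_2, \ldots$ at smaller and smaller scales.

We choose $x_k \in C$ and $h_k \in \mu$ recursively, starting from any $x_1 \in C$.
Given $x_k$ with $k \leq N^2$, let $(x_k,h_k)$ be a steep pair of level $l_k$, whose jump is at least $e_N$ in the case $l_k = e_1$.
Then $h_k \in \mu$ by Lemma~\ref{lem:small}.
Let $j_k$ be the jump.
If $k < N^2$ then in all cases
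\begin{equation}\label{eq:jump}
l_{k+1} \preceq j_k.
\end{equation}
Let $Y_k$ be the set of $z$ for which there is an $s \in [h_k, 2h_k]$ with
$$l_k/2 < |\Psi(z - s,s)| < 2 l_k.$$
For rational $q \in (1,2)$ we have $x_k + h_k + q h_k \in Y_k$, since by (S1) we may take $s = q h_k$.
By Corollary~\ref{cor:interval} there is a rational $q_k \in (1,2)$ such that $x_{k+1} = x_k + h_k + q_k h_k$ satisfies
$$x_{k+1} + \mm_{h_k} \subseteq Y_k.$$
Note that $x_{k+1} \in C$ and $x_{k+1} > x_k + 2h_k$.

We claim that $h_{k+1} \prec h_k$ for $k < N^2$.
Suppose instead that $h_k \preceq h_{k+1}$.
Then the span of the difference $\Psi(x_k + 2h_k, h_k)$ is contained in $[x_{k+1} - m h_{k+1}, x_{k+1}]$ for some $m$.
Applying (S2) to the pair $(x_{k+1},h_{k+1})$ with $b = x_{k+1} + h_{k+1}$ we get $j_k \prec l_{k+1}$.
This contradicts~\eqref{eq:jump} and proves the claim.

Let $z = x_{N^2 + 1}$.
By the claim $z - x_{k+1} \in \mm_{h_k}$, so $z \in Y_k$, for every $k \leq N^2$.
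Let $s_k \in [h_k,2h_k]$ witness this.
The $s_k$ are strictly decreasing, so the intervals
$$J_i = [s_{iN}, s_{(i-1)N + 1}] \quad \text{for } 1 \leq i \leq N$$
are pairwise disjoint.
We have $s_k \in Z_{z,2e_j}$ if and only if $l_k \leq e_j$.
Each of $e_1,\ldots,e_N$ occurs as $l_k$ for some $s_k \in J_i$, so the sets $Z_{z,2e_j} \cap J_i$ for $1 \leq j \leq N$ are pairwise distinct for each $i$.
This contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:taylor}]
Let $h \in \mu$ be positive.
Lemma~\ref{lem:steep} and Proposition~\ref{prp:nosteep} show that $\rho(h) \leq 1$.
Replacing $f(x)$ by $f(-x)$ and $a$ by $-a$ replaces $\rho(h)$ by $1/\rho(h)$, so we also have $\rho(h) \geq 1$.
Lemma~\ref{lem:flat} now gives $\Theta(a,h)$.
\end{proof}

\section{The Dichotomy}\label{sec:dichotomy}
In this section $M$ is again an arbitrary $\aleph_1$-saturated dp-minimal expansion of a divisible ordered abelian group.
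We first read off multiplication from second differences.

\begin{Prop}\label{prp:field}
Suppose that there is a continuous definable $f : I \to \hM$ which is not affine on any subinterval of the open interval $I$.
Then there are convex subgroups $V_1,V_2$ of $M$ such that $(M,V_1,V_2)$ interprets $(\RR,+,\cdot)$.
\end{Prop}

\begin{proof}
As $I$ is uncountable, Theorem~\ref{th:taylor} with $n = 2$ gives $a \in I$ and $h > 0$ for which~\eqref{eq:taylor} holds.
Let $\beta(s,t) = \Delta_s \Delta_t f(a)$ and $\epsilon = \beta(h,h)$, so that
$$\st(\beta(s,t)/\epsilon) = \st(s/h) \st(t/h) \quad \text{for all } s,t \in O_h.$$
Let $V_1 = O_h$ and $V_2 = \mm_\epsilon$.
An element $w$ of $\hM$ satisfies $w \prec \epsilon$ exactly when $|w| < y$ for some $y \in V_2$.
For $r,s,t \in O_h$ we have
$$\st(s/h) \st(t/h) = \st(r/h) \quad \Longleftrightarrow \quad \beta(s,t) - \beta(r,h) \prec \epsilon.$$
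So this relation is definable in $(M,V_1,V_2)$.
Taking $t = h$ and $r = 0$ shows that $\mm_h$ is definable as well.
We have defined the addition and multiplication of $\RR$ on $O_h/\mm_h$.
\end{proof}

Next we check that linearity can be tested in one variable.

\begin{Prop}\label{prp:linear}
Suppose that every definable function from an open subset of $M$ to $M$ is affine near all but finitely many points.
Then every definable $f : U \to M$, with $U \subseteq M^k$ open, is affine near almost every point of $U$.
\end{Prop}

\begin{proof}
By Fact~\ref{fact:sw}(4) it is enough to show that $f$ is affine on some box inside each definable open subset of $U$.
To simplify notation we only treat $U$ itself.
Let $u_1,\ldots,u_k$ be the standard basis of $\QQ^k$, and let $D$ consist of the vectors $u_i$ and $u_i + u_j$ for $i \neq j$.
For $u \in D$ let $B_u$ be the set of $x \in U$ such that $t \mapsto f(x + tu)$ is not affine near $0$.
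By assumption $B_u$ meets each line of direction $u$ in a finite set, so it has empty interior.
By Fact~\ref{fact:sw}(4) some non-empty open set avoids every $B_u$.
By Fact~\ref{fact:sw}(3) there are a box $Q$ and a $\delta > 0$ such that $t \mapsto f(x + tu)$ is affine on $[-\delta,\delta]$ for all $x \in Q$ and $u \in D$.
Choose a non-trivial convex subgroup $V \subseteq [-\delta,\delta]$ and a coset $X$ of $V^k$ contained in $Q$.
Then
$$\Delta_{su} \Delta_{tu} f = 0 \text{ on } X \quad \text{for all } u \in D \text{ and } s,t \in V.$$

Fix $x \in X$ and $i \neq j$, and let $\beta(s,t) = \Delta_{s u_i} \Delta_{t u_j} f(x)$ for $s,t \in V$.
As second differences in the directions $u_i$ and $u_j$ vanish, $\beta$ is additive in each argument.
We have
$$\Delta_{t(u_i + u_j)} = \Delta_{t u_i} + \Delta_{t u_j} + \Delta_{t u_i} \Delta_{t u_j}.$$
Squaring this and applying it to $f$ gives $2\beta(t,t) = 0$.
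Fix a positive $s \in V$.
The subgroup $\{ t \in V : \beta(s,t) = 0 \}$ is divisible and contains $\QQ s$.
It is relatively definable in $V$, so by Corollary~\ref{cor:interval} it contains an interval of length $s/m$ for some $m$.
It therefore contains $O_s$.
So $\beta(s,t) = 0$ when $|t| \leq |s|$, and by symmetry also when $|s| \leq |t|$.
All second differences in coordinate directions thus vanish on $X$.
Any second difference on $X$ is a sum of these, so $f$ is affine on every box contained in $X$.
\end{proof}

We say that $M$ is \textbf{locally linear} if every definable function from an open subset of some $M^k$ to $M$ is affine near almost every point.
In that case every definable set $X$ is, near almost every one of its points and up to a permutation of coordinates, the graph of an affine map on a box.
Indeed, if the set $B$ of exceptions had dimension $\dim X$, then by Fact~\ref{fact:sw}(5) and (6) it would contain a relatively open subset of $X$ which is the graph of a continuous definable map on a box.
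This map is affine on a smaller box, a contradiction.

\begin{Th}\label{th:dichotomy}
At least one of the following holds:
\begin{enumerate}
\item $M$ is locally linear;
\item an expansion of $M$ by two convex subgroups interprets the field of real numbers, and hence so does the Shelah expansion of $M$.
\end{enumerate}
\end{Th}

\begin{proof}
Suppose that (1) fails.
By Proposition~\ref{prp:linear} there is a definable one-variable function $f$ which fails to be locally affine at infinitely many points.
By Fact~\ref{fact:sw}(1) and (2) there is an open interval on which $f$ is continuous and nowhere locally affine.
Apply Proposition~\ref{prp:field}.
\end{proof}

We end with a consequence which does not mention an expansion of $M$.

\begin{Cor}\label{cor:incidence}
Suppose that $M$ is not locally linear.
Then there are $h > 0$ and a definable $R \subseteq M^2 \times M^2$ such that for all $x,y,u,w \in \QQ$
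$$\big((xh,yh),(uh,wh)\big) \in R \quad \Longleftrightarrow \quad y = ux + w.$$
\end{Cor}

\begin{proof}
As in the proof of Theorem~\ref{th:dichotomy} the hypothesis of Proposition~\ref{prp:field} holds.
Let $h$, $\beta$ and $\epsilon$ be as in the proof of that proposition, and put
$$\gamma(s,r,t,v) = \beta(t,s) + \beta(v,h) - \beta(r,h).$$
For rational $x,y,u,w$ we have $\st(\gamma(xh,yh,uh,wh)/\epsilon) = ux + w - y$.
By saturation there is an $\eta \in \mm_\epsilon$ which exceeds $|\gamma(xh,yh,uh,wh)|$ for each of the countably many rational solutions of $y = ux + w$.
Let $R$ be the set of $((s,r),(t,v))$ such that $\gamma(s,r,t,v)$ is defined and $|\gamma(s,r,t,v)| < \eta$.
\end{proof}

\begin{thebibliography}{AHHJP}

\bibitem[AHHJP]{AHHJP}
J.~P. Acosta, Y.~Halevi, A.~Hasson, W.~Johnson and Y.~Peterzil,
\emph{On differentiability in weakly o-minimal expansions of fields},
arXiv:2610.03628, 2026.

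\bibitem[CH]{CH}
B.~Castle and A.~Hasson,
\emph{Topologically 1-based t-minimal structures},
preprint, 2025.

\bibitem[DGL]{DGL}
A.~Dolich, J.~Goodrick and D.~Lippel,
\emph{Dp-minimality: basic facts and examples},
Notre Dame J. Form. Log. \textbf{52} (2011), 267--288.

\bibitem[Go]{Goodrick}
J.~Goodrick,
\emph{A monotonicity theorem for dp-minimal densely ordered groups},
J. Symb. Log. \textbf{75} (2010), 221--238.

\bibitem[JSW]{JSW}
F.~Jahnke, P.~Simon and E.~Walsberg,
\emph{Dp-minimal valued fields},
J. Symb. Log. \textbf{82} (2017), 151--165.

\bibitem[Jo]{Johnson}
W.~Johnson,
\emph{Weakly o-minimal fields have the exchange property but not generic differentiability},
arXiv:2606.08527, 2026.

\bibitem[LP]{LP}
J.~Loveys and Y.~Peterzil,
\emph{Linear o-minimal structures},
Israel J. Math. \textbf{81} (1993), 1--30.

\bibitem[MMS]{MMS}
D.~Macpherson, D.~Marker and C.~Steinhorn,
\emph{Weakly o-minimal structures and real closed fields},
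Trans. Amer. Math. Soc. \textbf{352} (2000), 5435--5483.

\bibitem[Ne]{Neumann}
B.~H. Neumann,
\emph{Groups covered by permutable subsets},
J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem[PS]{PS}
Y.~Peterzil and S.~Starchenko,
\emph{A trichotomy theorem for o-minimal structures},
Proc. London Math. Soc. \textbf{77} (1998), 481--523.

\bibitem[Si1]{Simon}
P.~Simon,
\emph{On dp-minimal ordered structures},
J. Symb. Log. \textbf{76} (2011), 448--460.

\bibitem[Si2]{Simon:book}
P.~Simon,
\emph{A Guide to NIP Theories},
Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem[SW]{SW}
P.~Simon and E.~Walsberg,
\emph{Tame topology over dp-minimal structures},
Notre Dame J. Form. Log. \textbf{60} (2019), 61--76.

\bibitem[Wa]{Walsberg}
E.~Walsberg,
\emph{Trace definability II: model-theoretic linearity},
arXiv:2605.12323, 2026.

\end{thebibliography}
\end{document}
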